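\documentclass[10pt]{article}
\usepackage{mathpazo}
\usepackage{latexsym}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exl}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}

\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\textsc{Proof:}}{$\Box$\medskip}

\begin{document}

\title{The value of a random perfect information game: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Flesch, Predtetchinski, and Suomala described the distribution of the value $v$ of a random perfect information game by the fixed points of a generating function, and determined exactly when the event $v \geq k$ has positive probability. This note gives a short, self-contained proof of both results under no additional assumptions. The main observation is that the generating function, written in terms of Player I's winning probability $y$, becomes convex when divided by $y$. The criterion for positive probability then amounts to comparing the two endpoint values of a convex function with $1$.
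\end{abstract}

\noindent\textbf{Keywords:} Zero-sum game, perfect information, Galton-Watson tree, fixed point, convexity.\bigskip

\noindent\textbf{MSC2020 classification codes:} Primary: 91A18, 91A25. Secondary: 60J80.\bigskip

\tableofcontents

\section{Introduction}
The extinction theorem for branching processes has two parts. The extinction probability is the smallest fixed point of a generating function, and, apart from a degenerate case, the mean number of children decides whether this fixed point equals $1$. The first part is proved by iteration and the second by convexity.

When two opponents choose the path through the tree, the first part carries over readily. Holroyd and Martin \cite{Holroyd} give fixed point formulas for games with alternating moves on Galton-Watson trees, and Martin and Stasi\'nski \cite{MartinStasinski} and Johnson, Podder, and Skerman \cite{JPS} study related recursions. The second part is more fragile, since the relevant function need not be convex. Its derivatives at an endpoint govern continuous phase transitions (Johnson \cite{Johnson}), but a new fixed point can also appear far from the endpoint. This happens in the escape game of \cite{Holroyd}.

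Flesch, Predtetchinski, and Suomala \cite{FPS} found a class of games for which both parts hold. Following Arieli and Babichenko \cite{Arieli}, they let chance decide who moves at each node. Our purpose is to simplify the proof of their main results.\medskip

\noindent\textsc{The model:} Every node of a random tree carries an active player and a non-negative capacity. The triples consisting of these two marks and the number of children are independent and identically distributed. Knowing the whole marked tree, the players build a path from the root. Player I wants the infimum of the capacities on the path to be large, and Player II wants it to be small.\medskip

\noindent\textsc{The results:} We reprove Theorems 4.6 and 4.7 of \cite{FPS} for an arbitrary distribution of the triple, including the case of infinite mean. (Numbering and comparisons refer to the arXiv version of \cite{FPS}.)\smallskip

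\noindent\textit{The fixed point characterization:} The probability of $\{v<k\}$ is the smallest fixed point of the value generating function $f_k$ (Theorem \ref{thm.fixed}). In \cite{FPS} the existence of the value is taken from Martin's determinacy theorem, and the characterization is reached through three lemmas on truncated games, one of which relies on K\"onig's lemma. Here a single recursion gives the existence of the value, its measurability, and its distribution.\smallskip

\noindent\textit{The criterion:} Three explicit conditions are together necessary and sufficient for $\{v\geq k\}$ to have probability zero (Theorem \ref{thm.criterion}). This is where the main saving lies. The proof in \cite[Lemma 4.2]{FPS} uses the third derivative of $f_k$ to show that the function is first concave and then convex. It then locates the fixed points by two case analyses that depend on the position of the inflection point. We observe instead that
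\[r(y)=\frac{1-f_k(1-y)}{y}\]
is a sum of non-negative multiples of $1/y$, $(1-y)^j$, and $y^j$, and so is convex. The three conditions say precisely that $r(0+)\leq 1$ and $r(1)<1$. No derivative of $f_k$ is needed.\medskip

\noindent\textsc{Earlier ideas:} The proof of Theorem \ref{thm.fixed} is a streamlined form of the usual iteration argument, found in \cite{FPS}, in \cite{Holroyd}, and in Bollob\'as, Gunderson, Holmgren, Janson, and Przykucki \cite{BGHJP}. Player I's strategy in Lemma \ref{thm.value} goes back to the treatment of closed games by Gale and Stewart \cite{GaleStewart}. Dividing a generating function by its argument is also an old device: Player I's part of $r$ is the generating function of tail probabilities in Feller \cite[\S XI.1]{Feller}, and similar quotients locate critical parameters in \cite{BGHJP} and in an example of \cite{JPS}. The two players' parts of $r$ even occur in \cite[\S 5.3]{FPS}, where their monotonicity is used for comparative statics. What this note adds is that both parts are convex, and that this alone gives the criterion. We have not seen that argument elsewhere.\medskip

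Section \ref{secn.model} sets up the model, and Section \ref{secn.example} shows the idea on an example. The whole proof is in Section \ref{secn.distribution}. Section \ref{secn.cor} draws two further consequences from convexity, and Section \ref{secn.discussion} comments on the scope of the argument.

\section{The random game}\label{secn.model}
The model is that of \cite{FPS}. We write $\N=\{0,1,\dots\}$ and $\N_+=\{1,2,\dots\}$.\medskip

\noindent\textbf{The primitive distribution:} Let $p$ be any Borel probability measure on $\{\I,\II\}\times[0,\infty)\times\N$. The coordinates are the \textit{active player} $\iota$, the \textit{capacity} $\gamma$, and the \textit{number of children} $\xi$. With the convention $0^0=1$, put
\[p_i(k,n)=p(\iota=i,\ \gamma\geq k,\ \xi=n),\qquad G_i(k,x)=\sum_{n\in\N}p_i(k,n)x^n\quad(0\leq x\leq 1).\]

\noindent\textbf{Games and their distribution:} Attach to each finite sequence $h$ of positive integers an independent triple $(\iota(h),\gamma(h),\xi(h))$ with law $p$. The game tree is grown from the empty sequence $\oslash$ by giving each of its nodes $h$ the children $(h,1),\dots,(h,\xi(h))$. A node with $\xi(h)=0$ is an \textit{end node}. A \textit{game} is this tree together with the triples at its nodes, and $\PP$ denotes its law. The \textit{subgame} at $h$ is formed by $h$ and its descendants.

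The construction gives the \textit{branching property}: conditionally on the triple at the root, the subgames at the $\xi(\oslash)$ children of the root are independent and have law $\PP$.\medskip

\noindent\textbf{Strategies and the value:} A strategy $\sigma_i$ of player $i$ selects a child of every node $h$ with $\iota(h)=i$ and $\xi(h)\geq1$. Two strategies determine a path from the root that is either infinite or stops at an end node. Player I's payoff $u(\sigma_\I,\sigma_\II)$ is the infimum of $\gamma$ over all nodes of this path. Clearly
\begin{equation}\label{eqn.minmax}
\sup_{\sigma_\I}\inf_{\sigma_\II}u(\sigma_\I,\sigma_\II)\leq\inf_{\sigma_\II}\sup_{\sigma_\I}u(\sigma_\I,\sigma_\II).
\end{equation}
Lemma \ref{thm.value} will show that the two sides are equal and measurable. Their common value is the \textit{value} $v$ of the game. For $k>0$ let $\alpha(k)=\PP(v<k)$ and $\beta(k)=\PP(v\geq k)$.

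\section{An example}\label{secn.example}
The following case of \cite[Example 3.2]{FPS} serves only as an illustration.

\begin{exl}\rm
Let every node have three children and belong to Player I with probability $q\in(0,1)$. Let the capacity be uniform on $[0,1]$ and independent of the active player, and take $0<k<1$. If Player I can secure $k$ from each child of the root independently with probability $y$, then she can secure $k$ from the root with probability
\[g(y)=(1-k)\big[q(1-(1-y)^3)+(1-q)y^3\big].\]
This function is neither convex nor concave: it has an inflection point at $y=q$. But
\[g(y)/y=(1-k)(y^2-3qy+3q)\]
is a convex parabola running from $3q(1-k)$ at $y=0$ to $1-k<1$ at $y=1$. Hence $g$ has a fixed point in $(0,1]$ exactly when $3q(1-k)>1$.
\end{exl}

\section{The distribution of the value}\label{secn.distribution}
From now on $k>0$ is fixed. We prove one lemma about the generating function and one about an individual game, and then deduce the two theorems.

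\subsection{The value generating function}
The \textit{value generating function} of \cite{FPS} and the parameter $d(k)\in[0,\infty]$ are
\begin{align*}
f_k(x)&=1-G_\I(k,0)-G_\I(k,1)+G_\I(k,x)-G_\II(k,1-x),\\
d(k)&=\sum_{n\geq1}n\,p_\I(k,n)+p_\II(k,1).
\end{align*}
Write $m=p(\gamma\geq k)$ and $z=p(\gamma\geq k,\ \xi=0)$. We work with $g(y)=1-f_k(1-y)$, that is,
\begin{equation}\label{eqn.g}
g(y)=z+\sum_{n\geq1}p_\I(k,n)\big(1-(1-y)^n\big)+\sum_{n\geq1}p_\II(k,n)\,y^n.
\end{equation}
The series converge uniformly on $[0,1]$, so $g$ is continuous. It is non-decreasing, with $g(0)=z$ and $g(1)=m$.

\begin{lemma}\label{thm.convex}
The function $r(y)=g(y)/y$ is convex on $(0,1]$, and $r(1)=m$. Its limit $r(0+)$ at zero is $\infty$ if $z>0$, and is $d(k)$ if $z=0$.
\end{lemma}
\begin{proof}
By the formula for a geometric sum,
\begin{equation}\label{eqn.r}
r(y)=\frac{z}{y}+\sum_{n\geq1}p_\I(k,n)\sum_{j=0}^{n-1}(1-y)^j+\sum_{n\geq1}p_\II(k,n)\,y^{n-1}.
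\end{equation}
Every term is convex, and $r(1)=g(1)=m$. As $y\downarrow0$, the first series tends to $\sum_n n\,p_\I(k,n)$ by monotone convergence, and the second to $p_\II(k,1)$ by dominated convergence.
\end{proof}

In particular, when $r(0+)$ is finite, $r$ lies below its chord:
\begin{equation}\label{eqn.chord}
r(y)\leq(1-y)\,r(0+)+y\,r(1)\qquad(0<y\leq1).
\end{equation}

\subsection{Backward induction}
For the nodes $h$ of a given game, set $w_0(h)=\infty$ and
\begin{equation}\label{eqn.rec}
w_{t+1}(h)=\begin{cases}
\gamma(h)&\text{if }\xi(h)=0,\\
\min\{\gamma(h),\ \max_j w_t(h,j)\}&\text{if }\xi(h)\geq1\text{ and }\iota(h)=\I,\\
\min\{\gamma(h),\ \min_j w_t(h,j)\}&\text{if }\xi(h)\geq1\text{ and }\iota(h)=\II,
\end{cases}
\end{equation}
where $j$ ranges over $1,\dots,\xi(h)$. By induction on $t$, the number $w_t(h)$ is a measurable function of the subgame at $h$, and this function is the same for all $h$.

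\begin{lemma}\label{thm.value}
Every game has a value $v$, and $w_t(\oslash)\downarrow v$. In particular, $v$ is measurable.
\end{lemma}
\begin{proof}
Since $w_1\leq w_0$ and the recursion is monotone, $w_t(h)$ decreases to a limit $w(h)$. The maxima and minima in \eqref{eqn.rec} are over finite sets, so \eqref{eqn.rec} also holds with $w$ on both sides.

Let Player I always choose a child with the largest $w$. Then no move of either player decreases $w$. As $\gamma\geq w$ at every node, her payoff is at least $w(\oslash)$.

Player II can hold the payoff of the subgame at $h$ to at most $w_t(h)$. This is trivial for $t=0$. To pass from $t$ to $t+1$, he chooses a child with the smallest $w_t$ if it is his move at $h$. From whichever child is reached, he follows the strategy given by the induction hypothesis.

Thus the left side of \eqref{eqn.minmax} is at least $w(\oslash)$, and the right side is at most $\inf_t w_t(\oslash)=w(\oslash)$.
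\end{proof}

\subsection{The main results}
\begin{thm}[{\cite[Theorem 4.6]{FPS}}]\label{thm.fixed}
The probability $\alpha(k)$ is the smallest fixed point of $f_k$. Equivalently, $\beta(k)$ is the largest fixed point of $g$. Moreover, $y\leq\beta(k)$ for every $y\in[0,1]$ with $y\leq g(y)$.
\end{thm}
\begin{proof}
Let $b_t=\PP(w_t(\oslash)\geq k)$. Then $b_0=1$, and $b_t\downarrow\beta(k)$ by Lemma \ref{thm.value}.

Condition on the triple at the root. By the branching property, the events $\{w_t(j)\geq k\}$, for $j=1,\dots,\xi(\oslash)$, are independent and have probability $b_t$. By \eqref{eqn.rec}, we have $w_{t+1}(\oslash)\geq k$ exactly when $\gamma(\oslash)\geq k$ and one of the following holds: the root is an end node; it is Player I's and at least one of these events occurs; it is Player II's and all of them occur. Comparing with \eqref{eqn.g}, we get $b_{t+1}=g(b_t)$. By continuity, $\beta(k)=g(\beta(k))$.

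Suppose that $y\leq g(y)$. We have $y\leq b_0$, and $y\leq b_t$ implies $y\leq g(y)\leq g(b_t)=b_{t+1}$. Hence $y\leq\beta(k)$. Finally, the map $y\mapsto1-y$ takes the fixed points of $g$ onto those of $f_k$ and reverses their order.
\end{proof}

\begin{thm}[{\cite[Theorem 4.7]{FPS}}]\label{thm.criterion}
We have $\beta(k)=0$ if and only if
\begin{equation}\label{eqn.conditions}
p(\gamma<k)>0,\qquad p(\gamma\geq k,\ \xi=0)=0,\qquad\text{and}\qquad d(k)\leq1.
\end{equation}
\end{thm}
\begin{proof}
By Theorem \ref{thm.fixed}, $\beta(k)=0$ if and only if $r<1$ throughout $(0,1]$. By Lemma \ref{thm.convex}, the conditions \eqref{eqn.conditions} say that $r(1)<1$ and $r(0+)\leq1$. These two inequalities are clearly necessary for $r<1$ on $(0,1]$, and by \eqref{eqn.chord} they are sufficient.
\end{proof}

\section{Corollaries}\label{secn.cor}
Write $\beta=\beta(k)$. The continuity results in \cite[\S 5.5]{FPS} depend on knowing on which side of the diagonal $f_k$ lies. The first corollary recovers this information.

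\begin{cor}
Suppose that $m<1$. Then $g(y)>y$ on $(0,\beta)$ and $g(y)<y$ on $(\beta,1]$. In particular, $g$ has at most one positive fixed point.
\end{cor}
\begin{proof}
The second inequality is part of Theorem \ref{thm.fixed}. Let $0<y<\beta$. Then $r(\beta)=1>r(1)$, so $\beta$ lies strictly between $y$ and $1$. If $r(y)\leq1$, convexity would give $r(\beta)<1$. Hence $r(y)>1$.
\end{proof}

The chord also bounds the winning probability above the threshold.

\begin{cor}
Suppose that $m<1$, $z=0$, and $1<d(k)<\infty$. Then
\[0<\beta\leq\frac{d(k)-1}{d(k)-m},\]
and the upper bound is attained if $p(\gamma\geq k,\ \xi\geq3)=0$.
\end{cor}
\begin{proof}
Theorem \ref{thm.criterion} gives $\beta>0$, so $1=r(\beta)\leq(1-\beta)d(k)+\beta m$ by \eqref{eqn.chord}. Under the last condition \eqref{eqn.r} is affine, and equality holds.
\end{proof}

\section{Discussion}\label{secn.discussion}
\subsection{On avoiding Player II's nodes}
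Suppose that $m<1$, and that the capacity is reset to zero at every node where Player II has two or more moves. It is shown in \cite[\S 7]{FPS} that this does not affect whether $\beta(k)$ is positive. Formula \eqref{eqn.r} displays the reason. The change deletes the terms $p_\II(k,n)y^{n-1}$ with $n\geq2$, which leaves $r(0+)$ as it was and keeps $r(1)$ below $1$.

\subsection{On the scope of the argument}
Convexity of $r$ comes from the fact that Player I needs either one good child or all of them. It can fail for intermediate rules. If every node has three children and she needs two of them, the corresponding quotient is $m(3y-2y^2)$. This tends to $0$ at the origin, yet it reaches $1$ as soon as $m\geq8/9$. One recovers the known threshold for bootstrap percolation on the ternary tree (see \cite[\S 2]{BGHJP}), which the endpoint values alone do not detect.

\end{document}
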